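\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\um}{\underline{m}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\dv}{\mathfrak d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Spatial-sign covariance matrices with unbounded shape]{On linear spectral statistics of spatial-sign covariance matrices with unbounded shape spectrum}
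\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou proved a central limit theorem (CLT) for analytic linear spectral statistics of the spatial-sign covariance matrix of an elliptical sample, when the dimension $p$ is proportional to the sample size $n$ and the shape matrix $\T$ has bounded norm. We remove the bound on the norm. For smooth test functions, and for all shapes under which the sample spectrum does not collapse to zero, we obtain a CLT with explicit mean and variance and with error of order $\|\T\|/p$. For bounded shapes this gives the optimal rate $1/n$. The formulae of Li and Zhou persist as long as $\tr\T^2/p$ is bounded, and this condition is necessary. With no assumption on the shape, a statistic is asymptotically normal once its standard deviation grows faster than $\log n$, while collapsing spectra can produce compound Poisson limits.
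\end{abstract}

\maketitle

\section{Introduction}

Let $\bx_1,\ldots,\bx_n$ be independent copies of an elliptical vector
\begin{equation}\label{model}
\bx=w\T^{1/2}\bu\in\mathbb R^p,
\end{equation}
where $w>0$ is a random radius, $\bu$ is uniform on the unit sphere, and the shape matrix $\T$ is positive definite with $\tr\T=p$. The spatial signs $\by_j=\sqrt p\,\bx_j/\|\bx_j\|$ do not involve the radii. For this reason the \emph{spatial-sign covariance matrix} (SSCM)
\[
\B_n=\frac1n\sum_{j=1}^n\by_j\by_j^\top
\]
is widely used for inference on $\T$ from heavy-tailed data. We write $\Sigma=\E\B_n$ and study the \emph{linear spectral statistics} (LSS) $S_n(f)=\tr f(\B_n)$.

Li and Zhou \cite{LZ} assumed that $p/n\to c\in(0,\infty)$ and that $\Sigma$ has bounded norm and a limiting spectral distribution. They showed that the spectrum of $\B_n$ follows a generalized Mar\v cenko--Pastur (MP) law. Using the method of \cite{BS}, they also proved a CLT for $S_n(f)$ with $f$ analytic. Later work treats populations with independent components \cite{LWYZ,CW}, weighted traces \cite{WYH}, and a general class of dependent vectors containing elliptical spatial signs \cite{YZ}. To our knowledge, all available CLTs for LSS of the SSCM keep the bound on the norm, and none has a rate. For the ordinary sample covariance matrix more is known: see \cite{LHBS,Yin} for unbounded spectra, \cite{NY} for non-analytic test functions, and \cite{Ch,CHBH} for rates.

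The bound on the norm excludes strong factors and even equicorrelated data. For the SSCM it is more than a technical convenience. A large eigenvalue of $\T$ enters every denominator $\|\bx_j\|$, so it moves the whole spectrum of $\B_n$ and is not a perturbation of small rank.

This paper makes the following contributions. In Section \ref{sec:main} we first bound the distance from $S_n(f)$ to normality for all $n$, $p$ and $\T$, with $f$ twice differentiable. We then compute the mean and the variance when $p\asymp n$, for all shapes under which the spectrum does not collapse to zero. Any number of diverging eigenvalues is allowed, including eigenvalues of order $p$. The variance can have any order between $1$ and $n$; a similar change of scale, caused by random radii, appears in \cite{YZ}. In Section \ref{sec:app} we show that the exact range of the Li--Zhou theorem is $\tr\T^2=O(p)$, that our rate is optimal for bounded shapes, and that normality can fail for collapsing spectra. Section \ref{sec:proofs} contains the proofs, and the Appendix two probability estimates.

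Two of our tools are standard. Hessian bounds were introduced into the study of LSS by Chatterjee \cite{Ch}. The combination of Gaussian integration by parts with the Poincar\'e inequality follows \cite{HT,PS}.

\section{High-dimensional theory for linear spectral statistics of $\B_n$}\label{sec:main}

\subsection{Normal approximation for arbitrary shapes}

Let $t_1\ge\cdots\ge t_p$ be the eigenvalues of $\T$ and $H_p$ their empirical distribution. Put
\[
c_n=\frac pn,\qquad r=\frac p{t_1},\qquad \gamma_2=\frac{\tr\T^2}{p},\qquad
\ell=\lceil\log n\rceil,\qquad \delta_n=\frac1p\sum_{i=1}^p\min(t_i,t_\ell),
\]
with $\delta_n=0$ if $p<\ell$. Thus $r\in[1,p]$ is the effective rank of $\T$, and $\max(1,p/r^2)\le\gamma_2\le p/r$. We use the following assumptions, in which $c_0$ and $\delta_0$ are positive constants.

\medskip
\noindent\emph{Assumption} (a).\quad $1/c_0\le c_n\le c_0$.

\medskip
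\noindent\emph{Assumption} (b).\quad The observations are independent and follow \eqref{model}.

\medskip
\noindent\emph{Assumption} (c).\quad $\delta_n\ge\delta_0$.
\medskip

Assumption (c) holds unless the largest $\log n$ eigenvalues carry almost all of the trace. In particular, it holds if $r\ge2\ell$. By Lemma \ref{small}, it can fail only if the empirical spectral distribution of $\B_n$ tends to the point mass at zero along a subsequence.

Let $d_W$ and $d_{TV}$ be the $1$-Wasserstein and total variation distances. Write
\[
\sigma_n^2(f)=\Var\,S_n(f),\qquad L(f)=\sup_{x\ge0}\big(|f'(x)|+x|f''(x)|\big).
\]
All test functions are real.

\begin{theorem}\label{normal}
Suppose that Assumption (b) holds. There is an absolute constant $K$ such that, for all $n\ge2$, all $p$ and $\T$, and all $f\in C^2[0,\infty)$,
\[
d_W\big(S_n(f)-\E S_n(f),\,N(0,\sigma_n^2(f))\big)\le
K\min\Big\{\frac{L(f)\|\T\|}{n\delta_n},\ \Big(c_nL(f)+\int_0^\infty|f'|\Big)\log n\Big\}.
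\]
\end{theorem}

The right side does not involve the variance. For fixed $f$ with $L(f)+\int|f'|<\infty$, the standardized statistic is therefore asymptotically normal under (a)--(c) as soon as $r\sigma_n(f)\to\infty$. Without (c), it suffices that $\sigma_n(f)/\log n\to\infty$.

\subsection{CLT with explicit mean and variance}

Let $\xi=\bg^\top\T\bg/p$ with $\bg\sim N(0,I_p)$. For $z\in\mathbb C^+$ consider the system
\begin{equation}\label{sys}
a=\E\frac1{\xi+b},\qquad b=\frac1n\sum_{i=1}^p\frac{t_i}{at_i-z}.
\end{equation}
This is the system of the separable covariance model with weight laws $H_p$ and the law of $1/\xi$; compare \cite{EK}. By \cite[Propositions 1.1 and 1.2]{CH}, it has a unique solution with $b$ and $-a/z$ in $\mathbb C^+$. Both of these functions are Stieltjes transforms of positive measures on $[0,\infty)$, and
\[
m(z)=\frac1p\sum_{i=1}^p\frac1{a(z)t_i-z}
\]
is the Stieltjes transform of a probability measure $\nu_n$ on $[0,\infty)$. Functions of $z$ are extended to the lower half-plane by conjugation.

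Let $(a_0,b_0)$ solve \eqref{sys} with $\xi$ replaced by $1$. Then $a_0=-z\um$, where $\um$ is the companion MP transform:
\begin{equation}\label{mp}
z=-\frac1{\um}+c_n\int\frac{t\,dH_p(t)}{1+t\um}.
\end{equation}
Define
\begin{align*}
\kappa(z)&=\int\frac{t^2\um\,dH_p(t)}{1+t\um},\qquad
\mu(z)=\frac d{dz}\Big[\frac12\log\frac{\um'}{\um^2}+2a_0\kappa\Big],\\
\mathcal K_0(z_1,z_2)&=\frac{2\um'(z_1)\um'(z_2)}{(\um(z_1)-\um(z_2))^2}-\frac2{(z_1-z_2)^2},\\
\mathcal K(z_1,z_2)&=\mathcal K_0(z_1,z_2)+2\kappa'(z_1)a_0'(z_2)+2a_0'(z_1)\kappa'(z_2).
\end{align*}

We replace contour integrals by the Helffer--Sj\"ostrand formula \cite[Chapter 2]{Da}. With $\langle x\rangle=(1+x^2)^{1/2}$, set
\[
\|f\|_k=\sum_{j=0}^k\int_{\mathbb R}|f^{(j)}(x)|\langle x\rangle^{j-1}dx,\qquad
\tilde f(x+{\rm i}y)=\chi\Big(\frac y{\langle x\rangle}\Big)\sum_{j<k}f^{(j)}(x)\frac{({\rm i}y)^j}{j!},
\]
where $\chi$ is a fixed smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\langle f,\varphi\rangle=\pi^{-1}\int_{\mathbb C}\bar\partial\tilde f\,\varphi\,dx\,dy$, and let $\langle f\otimes f,\cdot\rangle$ denote this operation applied in two variables. Then $\langle f,(\lambda-\cdot)^{-1}\rangle=f(\lambda)$, and
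\begin{equation}\label{hs}
\int_{\mathbb C}|\bar\partial\tilde f(z)|\frac{\omega(z)^{k-1}}{1+|z|}\,dx\,dy\le K_k\|f\|_k,\qquad\text{where }\omega(z)=\frac{1+|z|}{|\Im z|}.
\end{equation}
If $\varphi$ is analytic off a compact interval near which $f$ is analytic, then $\langle f,\varphi\rangle=-(2\pi{\rm i})^{-1}\oint f\varphi\,dz$. The centering and the variance in our CLT are
\[
\mathcal E_n(f)=p\int f\,d\nu_n+\langle f,\mu\rangle,\qquad
V_n(f)=n\Var\,h_f(\xi)+\langle f\otimes f,\mathcal K\rangle,
\]
where $h_f(x)=-\langle f,b'/(x+b)\rangle$.

\begin{theorem}\label{clt}
Suppose that Assumptions (a)--(c) hold. There are an absolute integer $k$, and constants $K,n_0$ depending only on $c_0,\delta_0$, such that for $n\ge n_0$ and $f\in C^k(\mathbb R)$ with $\|f\|_k\le1$,
\begin{equation}\label{mv}
|\E S_n(f)-\mathcal E_n(f)|\le\frac Kr,\qquad |\sigma_n^2(f)-V_n(f)|\le\frac{K(1+\sigma_n(f))}r.
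\end{equation}
If $V=V_n(f)>0$, then $Z_n=(S_n(f)-\mathcal E_n(f))/\sqrt V$ satisfies
\begin{equation}\label{rates}
d_W(Z_n,N(0,1))\le\frac Kr\Big(\frac1{\sqrt V}+\frac1V\Big),\qquad
d_{TV}(Z_n,N(0,1))\le\frac{K\sqrt{\gamma_2}}{rV}.
\end{equation}
\end{theorem}

The proof shows that $V\le K\gamma_2$. When $V\asymp\gamma_2$, both bounds in \eqref{rates} are of order $1/(r\sqrt{\gamma_2})$. This is at most $p^{-1/2}$ for every shape, and of order $1/n$ for bounded shapes.

\section{Applications to the range of the Mar\v cenko--Pastur theory}\label{sec:app}

\subsection{The exact range of the Li--Zhou theorem}

Let $F^{c_n,\Sigma}$ be the MP law built from $c_n$ and the spectrum of $\Sigma$, which is the centering used in \cite{LZ}. Put
\begin{align*}
\mu_\Sigma(z)&=\frac d{dz}\Big[\frac12\log\frac{\um'}{\um^2}+\frac{\gamma_2}{c_n}(1-a_0)^2-2(1-a_0)\kappa\Big],\\
\mathcal K_\Sigma(z_1,z_2)&=\mathcal K(z_1,z_2)+\frac{2\gamma_2}{c_n}a_0'(z_1)a_0'(z_2).
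\end{align*}

\begin{theorem}\label{range}
Suppose that Assumptions (a) and (b) hold.
\begin{itemize}
\item[(i)] If $\gamma_2\le\Gamma$, then Theorem \ref{clt} holds with $\mathcal E_n(f)$ and $V_n(f)$ replaced by
\[
p\int f\,dF^{c_n,\Sigma}+\langle f,\mu_\Sigma\rangle\quad\text{and}\quad\langle f\otimes f,\mathcal K_\Sigma\rangle,
\]
and with constants depending only on $c_0$ and $\Gamma$.
\item[(ii)] Suppose that at least $\epsilon p$ eigenvalues of $\T$ exceed $\epsilon$, for a fixed $\epsilon>0$, and that $\gamma_2$ is unbounded. Then there is a real-analytic $f$ with $\|f\|_k<\infty$ such that $S_n(f)-e_n$ is not tight for any choice of constants $e_n$.
\end{itemize}
\end{theorem}

Since $1-a_0=c_n\int t\um(1+t\um)^{-1}dH_p$, the functions $\mu_\Sigma$ and $\mathcal K_\Sigma$ are the mean and covariance functions of \cite[Lemma 4.3]{LZ}, evaluated at $(c_n,H_p)$. Under the assumptions of that paper $\|\T\|$ is bounded, by \eqref{sig} below. Moreover, by \cite[Lemma 5.5]{LZ}, cutting $f$ off outside a neighborhood of the spectral interval changes $S_n(f)$ with probability $o(n^{-s})$ for every $s$. Part (i) thus contains \cite[Theorem 2.2]{LZ} and gives it the rate $1/n$ in total variation when the variance is nondegenerate.

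For example, let $t_1=p^\theta$ with $0<\theta<1$ and let the other eigenvalues be equal. The Li--Zhou formulae hold precisely for $\theta\le1/2$. Theorem \ref{clt} covers every $\theta$, and also $t_1=\rho p$ with $0<\rho<1$.

\subsection{Sharpness of the rate and failure of normality}

\begin{theorem}\label{sharp}
Suppose that Assumption (b) holds and $p=n\to\infty$.
\begin{itemize}
\item[(i)] Let $\T=I_p$ and let $f\in C_c^\infty(\mathbb R)$ equal $x^2$ on $[0,20]$. Then $\sigma_n^2(f)\to4$. For some $c>0$ and all large $n$, the distance $d_W$ from $S_n(f)$ to any normal law is at least $c/n$. So is the distance $d_{TV}$ to any normal law with the same mean.
\item[(ii)] Let $t_2=\cdots=t_p$ with $(p-1)t_2=t_1/n^2$, and let $f\in C_c^\infty(0,1)$ be nonzero. Then
\[
S_n(f)\xrightarrow{D}\sum_{x\in\Pi}f\Big(\frac1{1+x^2}\Big),
\]
where $\Pi$ is a Poisson process on $\mathbb R$ of intensity $(2\pi)^{-1/2}$. No affine normalization of $S_n(f)$ converges to $N(0,1)$.
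\end{itemize}
\end{theorem}

By (ii), there is no CLT valid for all shapes. Three points are left open. Without Assumption (c) we do not obtain an explicit centering, and we do not know whether the factor $\log n$ in Theorem \ref{normal} is needed. The error $1/r$ is shown to be optimal only for $r\asymp n$. Finally, we have not tried to minimize $k$.

\section{Proofs}\label{sec:proofs}

The law of the spectrum of $\B_n$ does not depend on the radii or on the eigenvectors of $\T$. We may therefore take $\T$ diagonal and $\bx_j=\T^{1/2}\bg_j$, with independent $\bg_j\sim N(0,I_p)$. Put
\[
\tau=\T/p,\qquad \xi_j=\bg_j^\top\tau\bg_j,\qquad \Xi=\diag(\xi_j),\qquad \W=n^{-1/2}(\bg_1,\ldots,\bg_n).
\]
Then $\B_n=\T^{1/2}\W\Xi^{-1}\W^\top\T^{1/2}$, $\tr\tau=1$ and $\|\tau\|=1/r$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms. The constant $K$ may change from line to line.

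\subsection{Some key lemmas}

The first lemma is a second order Poincar\'e inequality in which the variance does not appear. Its proof uses a martingale embedding, in the spirit of \cite{EMZ}.

\begin{lemma}\label{poincare}
Let $F\in C^2(\mathbb R^d)$ satisfy $\|\nabla^2F\|\le\varepsilon$ everywhere. Let $\bg\sim N(0,I_d)$ and $\sigma^2=\Var\,F(\bg)$. Then $d_W(F(\bg)-\E F(\bg),N(0,\sigma^2))\le\sqrt{\pi/2}\,\varepsilon$.
\end{lemma}

\begin{proof}
Assume $\sigma>0$. Let $(w_t)$ be a Brownian motion in $\mathbb R^d$, and write
\[
\mathcal M_t=\E[F(w_1)|w_t]-\E F(w_1)=\int_0^tv_s\cdot dw_s,\qquad v_t=\E[\nabla F(w_1)|w_t].
\]
Put $\Gamma_t=\|v_t\|^2$ and $\rho_t^2=\int_t^1\E\Gamma_s\,ds$, so that $\rho_0=\sigma$. Since $v_t$ is a martingale, $\E\Gamma_t$ is nondecreasing. Since $v_t$ is an $\varepsilon$-Lipschitz function of $w_t$, the Poincar\'e inequality applies to $\Gamma_t$. These two facts give
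\begin{equation}\label{gam}
\rho_t^2\ge(1-t)\E\Gamma_t,\qquad\Var\,\Gamma_t\le4t\varepsilon^2\E\Gamma_t.
\end{equation}
For a $1$-Lipschitz $\phi$ let $u(t,x)=\E\phi(x+\rho_tg)$, where $g\sim N(0,1)$. Then $|u_{xx}|\le\sqrt{2/\pi}/\rho_t$, and It\^o's formula yields
\begin{equation}\label{ito}
\E\phi(\mathcal M_1)-\E\phi(\sigma g)=\frac12\int_0^1\E\big[u_{xx}(t,\mathcal M_t)(\Gamma_t-\E\Gamma_t)\big]dt.
\end{equation}
By \eqref{gam}, this is at most $\varepsilon\sqrt{2/\pi}\int_0^1\sqrt{t/(1-t)}\,dt=\varepsilon\sqrt{\pi/2}$ in absolute value.
\end{proof}

In the rest of this subsection, Assumptions (a)--(c) hold and $n$ is large. We write $O(x)$ for a quantity bounded by $K\omega(z)^{j}x$, where $j$ is absolute and $K$ depends only on $c_0,\delta_0$. With two spectral parameters, $\omega(z)$ means $\omega(z_1)\omega(z_2)$. The symbol $O_q(x)$ denotes such a bound in $L^q$. Note that $1/|z|\le1/|\Im z|=O(1)$ and $1/n=O(1/r)$. Cauchy's estimate on the disc of radius $|\Im z|/2$ shows that, for analytic $\varphi$ and constant $x$,
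\begin{equation}\label{cauchy}
\varphi=O(x)\quad\Longrightarrow\quad z\varphi'=O(x).
\end{equation}

By conjugation, statements about a single $z$ need only be proved for $\Im z>0$. Let $\mathcal S$ be the closed sector $\{0\le\arg w\le\pi-\arg z\}$. For $x\ge0$ it contains $x$ and $(x-z)^{-1}$, while its conjugate $\bar{\mathcal S}$ contains $x$, $-z$ and $-z/(x-z)$. Projecting on the bisector, we see that a random variable $w$ with values in either sector satisfies
\begin{equation}\label{sector}
|\E w|\ge\sin(\tfrac12\arg z)\,\E|w|\ge\E|w|/(2\omega).
\end{equation}
The same holds for finite sums. Call $(\alpha,\beta)\in\bar{\mathcal S}\times\mathcal S$ \emph{regular} if $|\alpha|+|\alpha|^{-1}+|\beta|=O(1)$. For such a pair, \eqref{sector} shows that
\[
\M_\alpha=(\alpha I-z\T^{-1})^{-1}
\]
has norm $O(1)$, and that $|x+\beta|^{-1}\le2\omega/x$ for $x>0$.

\begin{lemma}\label{stab}
The solution $(a,b)$ of \eqref{sys} is regular. If a regular pair satisfies
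\begin{equation}\label{approx}
\beta=n^{-1}\tr\M_\alpha+e_1,\qquad \alpha=\E(\xi+\beta)^{-1}+e_2,
\end{equation}
then $|\alpha-a|+|\beta-b|=O(|e_1|+|e_2|)$. Put $U=n^{-1}\tr\M_a^2$ and $\tilde U=\E(\xi+b)^{-2}$. Then $|U\tilde U|<1$, and
\begin{equation}\label{lam}
\lambda_1:=a-za'=\frac{a-b\tilde U}{1-U\tilde U},\qquad\lambda_2:=zb'=\frac{aU-b}{1-U\tilde U}
\end{equation}
are $O(1)$. All of this remains true with $\xi$ replaced by $1$.
\end{lemma}

\begin{proof}
The Stieltjes representations give $(a,b)\in\bar{\mathcal S}\times\mathcal S$. By \eqref{sector}, Lemma \ref{norms} and Jensen's inequality,
\[
|b|\le2\omega c_n/|z|,\qquad |a|\le2\omega\E\xi^{-1}=O(1),\qquad |a|\ge\frac1{2\omega(1+|b|)}.
\]
So $(a,b)$ is regular.

Let $M_i$ be the diagonal entries of $\M_\alpha$. Put $e=|e_1|+|e_2|$ and $P(\alpha,\beta)=n^{-1}\sum_i|M_i|^2\,\E|\xi+\beta|^{-2}$. Taking imaginary parts in \eqref{approx} gives
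\[
(1-P)\Im\beta=\frac{\Im z}n\sum_i\frac{|M_i|^2}{t_i}+O(e).
\]
Since $\sum t_i=p$, the Cauchy--Schwarz inequality gives $P^2=O(n^{-1}\sum|M_i|^2/t_i)$. For the exact solution we conclude that $P<1$ and $P^2=O(1-P)$, so that $(1-P(a,b))^{-1}=O(1)$.

If $P(\alpha,\beta)\ge1$, the same relations give $1=O(e)$, and the stability bound is trivial. Otherwise, subtract \eqref{sys} from \eqref{approx}:
\[
\beta-b=-(\alpha-a)\frac{\tr\M_\alpha\M_a}n+e_1,\qquad
\alpha-a=-(\beta-b)\E\frac1{(\xi+\beta)(\xi+b)}+e_2.
\]
The two coefficients are $O(1)$, and their product has modulus at most $P(a,b)^{1/2}$. This proves the bound. Finally, $|U\tilde U|\le P(a,b)$, and \eqref{lam} follows by differentiating \eqref{sys} and using $z\T^{-1}\M_a=a\M_a-I$.
\end{proof}

We will use \eqref{lam} in the form
\begin{equation}\label{solve}
y=-Ux+e_1,\quad x=-\tilde Uy+e_2\quad\Longrightarrow\quad bx+ay=\lambda_1e_1-\lambda_2e_2.
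\end{equation}

Let $\G=(\B_n-z)^{-1}$, and define $\A,\C,\R$ by
\begin{equation}\label{lin}
\mathbf H=\begin{pmatrix}-z\T^{-1}&\W\\ \W^\top&-\Xi\end{pmatrix},\qquad
\mathbf H^{-1}=\begin{pmatrix}\A&\C\\ \C^\top&-\R\end{pmatrix}.
\end{equation}
Thus
\begin{gather}
\A=(\W\Xi^{-1}\W^\top-z\T^{-1})^{-1}=\T^{1/2}\G\T^{1/2},\qquad \R=(\Xi-\W^\top\T\W/z)^{-1},\nonumber\\
\C=\A\W\Xi^{-1},\qquad\C\W^\top=I+z\A\T^{-1},\qquad\W^\top\C=I-\Xi\R.\label{blocks}
\end{gather}
These blocks stay bounded even when $\T$ does not. To see this, let $\Xi_s=I+s(\Xi-I)$ and
\begin{equation}\label{Lam}
\Lambda=1+\|\W\|+\max_j\xi_j^{-1}+\sup_{0\le s\le1}\|(\T^{-1}+\W\Xi_s^{-1}\W^\top)^{-1}\|.
\end{equation}
Each fixed moment of $\Lambda$ is bounded, by Lemma \ref{norms}. Since $(1+x)/|x-z|\le2\omega$ for $x\ge0$, we have $\|\A\|\le2\omega\Lambda$.

Call a matrix function $\X(\W,\Xi)$ \emph{admissible} if it is obtained by a bounded number of sums, products, transpositions and extractions of the diagonal from the following matrices: $\W$, $\Xi^{-1}$, $\A$, $(\Xi+\beta)^{-1}$ with $\beta\in\mathcal S$, and deterministic matrices of norm $O(1)$. Two spectral parameters may occur. By \eqref{blocks}, $\C$, $\R$ and its diagonal part $\R_d$ are admissible. Write $\X^\circ=\X(\W,I)$.

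\begin{lemma}\label{freeze}
Let $\X$ be admissible and $\N$ deterministic.
\begin{itemize}
\item[(i)] $\tr\N\X-\E\tr\N\X=O_4(\|\N\|_F/\sqrt r)$, and the same holds for $\X^\circ$.
\item[(ii)] $\E\tr\N\X-\E\tr\N\X^\circ=O(\|\N\|_1/r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $\W$ and $\Xi$ as separate arguments. At the point $(\W,\Xi_s)$, give a direction $(E,D)$, with $D$ diagonal, the norm $\|E\|+\|\Xi_s^{-1}D\|$. Then $\X$ and its first two differentials are $O(\Lambda^j)$ for an absolute $j$. The bound on the first differential also holds with Frobenius norms throughout. These facts are immediate for the generators, by the formula for the derivative of an inverse, and the four operations preserve them.

As functions of $(\bg_j)$, admissible matrices are smooth on almost every coordinate line, and their derivatives have all the moments we need. Gaussian integration by parts and the Poincar\'e inequality therefore apply.

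Since $\|\tau\bg_j\|^2\le\xi_j/r$, we have $|d\xi_j|/\xi_j\le2(\Lambda/r)^{1/2}\|d\bg_j\|$. The gradient of $\Phi=\tr\N\X$ with respect to $(\bg_j)$ thus has norm $O(\Lambda^j\|\N\|_F/\sqrt r)$. The Poincar\'e inequality in $L^4$ gives (i).

For (ii), write $\xi_j-1=\sum_i\tau_i(g_{ij}^2-1)$ and use $\E[(g^2-1)\phi(g)]=\E[g\phi'(g)]$. This gives
\[
\frac d{ds}\E\Phi(\W,\Xi_s)=\E\sum_j\Big[\sum_i\tau_iW_{ij}\frac{\partial^2\Phi}{\partial W_{ij}\partial\xi_j}+2s\|\tau\bg_j\|^2\frac{\partial^2\Phi}{\partial\xi_j^2}\Big](\W,\Xi_s).
\]
Let $\epsilon$ be a diagonal matrix of independent random signs, and let $D=\diag(\sqrt s\|\tau\bg_j\|)$. The sum over $j$ is the average over $\epsilon$ of
\[
d^2\Phi[(\tau\W\epsilon,0),(0,\epsilon)]+2\,d^2\Phi[(0,D\epsilon),(0,D\epsilon)].
\]
Here $\|\tau\W\|\le\Lambda/r$ and $\|\Xi_s^{-1}\|\le\Lambda$. Also $\|\Xi_s^{-1}D\|^2\le\Lambda/r$, because $s\Xi\le\Xi_s$. Both terms are therefore $O(\Lambda^j\|\N\|_1/r)$.
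\end{proof}

The next lemma splits the resolvent into a sum of independent radial terms and a remainder with explicit covariances. Let
\[
Y(z)=-b'(z)\sum_{j=1}^n\Big(\frac1{\xi_j+b(z)}-a(z)\Big).
\]

\begin{lemma}\label{expand}
There are centered random variables $D(z)$, continuous in $z$, such that
\begin{align}
\tr\G(z)&=pm(z)+\mu(z)+Y(z)+D(z)+O_2\big(1/(r|z|)\big),\label{exp}\\
\E[Y(z_2)D(z_1)]&=2\kappa'(z_1)a_0'(z_2)+O\big(1/(r|z_1z_2|)\big),\label{YD}\\
\E[\tr\G(z_2)D(z_1)]&=\mathcal K_0(z_1,z_2)+2\kappa'(z_1)a_0'(z_2)+O\big(1/(r|z_1z_2|)\big).\label{GD}
\end{align}
Moreover, $z\mu$, $z\kappa'$, $za_0'$ and $z_1z_2\mathcal K_0$ are $O(1)$.
\end{lemma}

\begin{proof}
\textit{Step 1: Exact identities.}
Let $\partial_{ij}$ be the total derivative in $W_{ij}$, so that $\partial_{ij}\xi_j=2n\tau_iW_{ij}$. For a $p\times n$ matrix function $\X$ put $\dv(\X)=\sum_{ij}(W_{ij}X_{ij}-n^{-1}\partial_{ij}X_{ij})$. Integration by parts gives
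\begin{equation}\label{ibp}
\E[F\,\dv(\X)]=\frac1n\E\sum_{ij}X_{ij}\partial_{ij}F,\qquad\text{and in particular}\quad\E\,\dv(\X)=0.
\end{equation}
From \eqref{lin}, $\partial_{ij}C_{ij}=A_{ii}R_{jj}-C_{ij}^2-2n\tau_iW_{ij}C_{ij}R_{jj}$.

Let $(\alpha,\beta)$ be regular, $\M=\M_\alpha$ and $\Psi=(\Xi+\beta)^{-1}$. Let $\N$ be deterministic and diagonal, with norm $O(1)$. For $l=0,1,2$ we obtain
\begin{equation}\label{basic}
\tr(\N\C\Psi^l\W^\top)=\frac1n\tr(\N\A)\tr(\Psi^l\R)+\dv(\N\C\Psi^l)-Q(\N,l),
\end{equation}
where
\[
Q(\N,l)=\frac1n\tr(\N\C\Psi^l\C^\top)+2\tr\big(\tau\N\C\Psi^l(\R_d+l\Psi)\W^\top\big).
\]
Since $\|\tau\|_1=1$ and $\|\tau\|_F\le r^{-1/2}$, we have $Q=O_4(1)$ and, by Lemma \ref{freeze}, $Q-\E Q=O_4(1/r)$.

Put $\hat a=n^{-1}\tr\R$ and $\hat b=n^{-1}\tr\A$. We evaluate the left side of \eqref{basic} by \eqref{blocks}, using $z\T^{-1}\M=\alpha\M-I$ and $\Xi\Psi=I-\beta\Psi$. For $l=0,1$ this gives
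\begin{align}
p+z\tr\G&=n\hat a\hat b+\dv(\C)-Q(I,0),\label{i0}\\
\tr\N(\A-\M)&=-(\hat a-\alpha)\tr(\N\M\A)-\dv(\N\M\C)+Q(\N\M,0),\label{i1}\\
\tr\Psi^l(\R-\Psi)&=-(\hat b-\beta)\tr(\Psi^{l+1}\R)-\dv(\C\Psi^{l+1})+Q(I,l+1).\label{i2}
\end{align}

\textit{Step 2: Linearization.}
First take $(\alpha,\beta)=(\E\hat a,\E\hat b)$. By the spectral theorem, $\hat b$ is a positive combination of numbers $(x-z)^{-1}$ with $x\ge0$, and $\hat a$ is one of numbers $(1-x/z)^{-1}$. By \eqref{sector} and Jensen's inequality,
\[
2\omega|\alpha|\ge\frac1n\E\tr(\Xi+\W^\top\T\W/|z|)^{-1}\ge(1+c_n/|z|)^{-1}.
\]
Hence the pair is regular. By Lemma \ref{freeze}, normalized traces of admissible matrices fluctuate by $O_4((nr)^{-1/2})$. Taking expectations in \eqref{i1} with $\N=I$ and in \eqref{i2} with $l=0$, we get \eqref{approx} with errors $O(1/n)$. By Lemma \ref{stab}, the variables $\Delta_a=\hat a-a$ and $\Delta_b=\hat b-b$ have means $O(1/n)$, and so they are $O_4((nr)^{-1/2})$.

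From now on $(\alpha,\beta)=(a,b)$. Taking expectations in \eqref{i1} and \eqref{i2} again gives
\begin{equation}\label{first}
\E\tr\N(\A-\M)=O(1),\qquad\E\tr\Psi(\R-\Psi)=O(1).
\end{equation}
So $n^{-1}\tr\M\A-U$ and $n^{-1}\tr\Psi\R-\tilde U$ are also $O_4((nr)^{-1/2})$. Note that $p+zpm=nab$. Up to errors $O_2(1/r)$, the identities \eqref{i0}--\eqref{i2} now read
\begin{align*}
z(\tr\G-pm)&=b\,n\Delta_a+a\,n\Delta_b+\dv(\C)-\E Q(I,0),\\
n\Delta_b&=-Un\Delta_a-\dv(\M\C)+\E Q(\M,0),\\
n\Delta_a&=-\tilde Un\Delta_b+(\tr\Psi-na)-\dv(\C\Psi)+\E Q(I,1).
\end{align*}
By \eqref{solve},
\begin{equation}\label{pre}
z(\tr\G-pm)=zY+\dv(\X_z)+q+O_2(1/r),
\end{equation}
where
\[
\X_z=(I-\lambda_1\M)\C+\lambda_2\C\Psi,\qquad q=\E[\lambda_1Q(\M,0)-\lambda_2Q(I,1)-Q(I,0)].
\]
We define $D(z)=\dv(\X_z)/z$.

\textit{Step 3: Evaluation of bounded traces.}
Since $\|\xi-1\|_{L^4}^2\le K\tr\tau^2\le K/r$, we have $\E(\xi+b)^{-1}=(1+b)^{-1}+O(1/r)$. By Lemma \ref{stab} and \eqref{cauchy}, the quantities $a,b,\M,\lambda_1,\lambda_2$ are within $O(1/r)$ of their versions for $\xi\equiv1$. Write $\M_0=\M_{a_0}$.

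In this step $\N$ is deterministic and diagonal, with $\|\N\|=O(1/r)$ and $\|\N\|_1=O(1)$. Examples are $I/n$ and $\tau$, multiplied by bounded diagonal matrices. Functions without an argument are evaluated at $z$. We claim that, for $l=0,1$ and $\Theta\in\{\R_d(z_2),\Psi(z_2)\}$,
\begin{align}
\E\tr\big(\N\C\Psi^l\C(z_2)^\top\big)&=a_0^l\tr\Big(\N\frac{z\M_0-z_2\M_0(z_2)}{z-z_2}\Big)+O(1/r),\label{ev1}\\
\E\tr\big(\N\C\Psi^l\Theta\W^\top\big)&=a_0^{l+1}a_0(z_2)\tr(\N\M_0)+O(1/r).\label{ev2}
\end{align}
For $z_2=z$ the quotient is read as a derivative.

By Lemma \ref{freeze}(ii) we may set $\Xi=I$, and then $\Psi^\circ$ is the scalar $a_0+O(1/r)$. Apply \eqref{first}, and the expectation of \eqref{basic} with $l=0$, to the bounded matrix $r\N$. After dividing by $r$ and using Lemma \ref{freeze}, we get
\begin{equation}\label{ev0}
\E\tr\N\A^\circ=\tr\N\M_0+O(1/r),\qquad\E\tr\N\C^\circ\W^\top=a_0\tr\N\M_0+O(1/r).
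\end{equation}

The resolvent identity gives $\C^\circ\C^\circ(z_2)^\top=(z\A^\circ-z_2\A^\circ(z_2))/(z-z_2)$. So \eqref{ev1} follows from the first relation in \eqref{ev0}, with $\N$ held fixed. Indeed, if $|z-z_2|\le|\Im z|/4$ we use Cauchy's estimate, and otherwise $|z|+|z_2|=O(|z-z_2|)$.

The second relation in \eqref{ev0} gives \eqref{ev2} for $\Theta=\Psi(z_2)$. For the other choice, put $\mathbf J=\W^\top\N\C^\circ$, so that $\|\mathbf J\|_1=O_4(1)$. Multiplying $\W$ on the right by a Haar orthogonal matrix preserves its law and conjugates both $\mathbf J$ and $\R^\circ(z_2)$. The fourth moments of a uniform unit vector then give
\[
\E\sum_jR^\circ_{jj}(z_2)J_{jj}=\frac{\E[\tr\R^\circ(z_2)\tr\mathbf J+2\tr(\R^\circ(z_2)\mathbf J)]}{n+2}.
\]
By Step 2 and Lemma \ref{freeze}, $n^{-1}\tr\R^\circ(z_2)=a_0(z_2)+O_4(1/r)$. This proves \eqref{ev2}.

\textit{Step 4: The mean.}
In the last two steps, $U,\lambda_1,\lambda_2$ denote the versions for $\xi\equiv1$. From \eqref{mp} and \eqref{lam},
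\begin{equation}\label{alg}
za_0'=-a_0^2\lambda_2,\quad z\M_0'=\lambda_1\M_0^2-\M_0,\quad
\lambda_1=a_0(1+a_0\lambda_2)=\frac{a_0^2}{1-a_0^2U}=z^2\um'.
\end{equation}
In particular $(z\M_0)'=\lambda_1\M_0^2$. For bounded diagonal $\N$ and $l=0,1$, Step 3 gives
\[
\E Q(\N,l)=a_0^l\big[\lambda_1n^{-1}\tr\N\M_0^2+2(l+1)a_0^2\tr\tau\N\M_0\big]+O(1/r).
\]
Hence, up to $O(1/r)$,
\begin{align*}
q&=\lambda_1\big[\lambda_1n^{-1}\tr\M_0^3-U-a_0\lambda_2U\big]
+2a_0^2\tr\tau(\lambda_1\M_0^2-\M_0)-4a_0^3\lambda_2\tr\tau\M_0\\
&=z\frac d{dz}\Big[-\frac12\log(1-a_0^2U)+2a_0^2\tr\tau\M_0\Big].
\end{align*}
Since $1-a_0^2U=\um^2/\um'$ and $a_0\tr\tau\M_0=\kappa$, the last expression is $z\mu$. With \eqref{pre}, this proves \eqref{exp}.

\textit{Step 5: The covariances.}
We have $\tr\G=-\partial_z\log\det\mathbf H$. Differentiating in $W_{ij}$ gives
\begin{equation}\label{grad}
\partial_{ij}\tr\G=-2\partial_z(C_{ij}+n\tau_iW_{ij}R_{jj}),\qquad\partial_{ij}Y=-2\partial_z(n\tau_iW_{ij}\Psi_{jj}).
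\end{equation}
By \eqref{ibp},
\begin{align*}
z_1\E[\tr\G(z_2)D(z_1)]&=-2\partial_{z_2}\E\big[n^{-1}\tr\X_{z_1}\C(z_2)^\top+\tr\tau\X_{z_1}\R_d(z_2)\W^\top\big],\\
z_1\E[Y(z_2)D(z_1)]&=-2\partial_{z_2}\E\tr\tau\X_{z_1}\Psi(z_2)\W^\top.
\end{align*}
When \eqref{ev1} and \eqref{ev2} are applied, the coefficients of $\X_z$ combine, by \eqref{alg}, into
\[
(1+a_0\lambda_2)I-\lambda_1\M_0=-z\frac{\um'}{\um}(I+\um\T)^{-1}.
\]
Also $z\M_0=-\T(I+\um\T)^{-1}$. Write $\um_i=\um(z_i)$. Up to $O(1/r)$ we find
\begin{align*}
\E\tr\tau\X_{z_1}\Theta\W^\top&=-z_1\kappa'(z_1)a_0(z_2),\\
\frac1n\E\tr\X_{z_1}\C(z_2)^\top&=-z_1\frac{\um_1'}{\um_1}\,\frac{\um_1-\um_2}{z_1-z_2}\int\frac{c_nt^2dH_p(t)}{(1+t\um_1)^2(1+t\um_2)}=z_1\partial_{z_1}\log\mathcal J,
\end{align*}
where, by \eqref{mp},
\[
\mathcal J=1-\int\frac{c_n\um_1\um_2t^2dH_p(t)}{(1+t\um_1)(1+t\um_2)}=\frac{\um_1\um_2(z_1-z_2)}{\um_1-\um_2}.
\]
Since $-2\partial_{z_1}\partial_{z_2}\log\mathcal J=\mathcal K_0$, we obtain \eqref{YD} and \eqref{GD} from \eqref{cauchy}. The last assertion of the lemma follows from \eqref{cauchy} as well, because $q$, $\kappa$, $a_0$ and the traces above are $O(1)$.
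\end{proof}

\subsection{Proof of Theorem \ref{normal}}

Write $L=L(f)$. Changing the statistic by $e$ in $L^2$ changes the distance in the theorem by at most $2e$.

For a $p\times n$ matrix $\X$, the function $2\tr f(\X\X^\top)$ differs by a constant from the trace of $\phi(x)=f(x^2)$ at $\left(\begin{smallmatrix}0&\X\\ \X^\top&0\end{smallmatrix}\right)$. The Hessian of such a trace is given by divided differences of $\phi'$, and $|\phi''|\le4L$. Hence $\tr f(\X\X^\top)$ has Hessian of norm at most $4L$. Its gradient in a column $v$ is $2f'(\X\X^\top)v$, of norm at most $2L\|v\|$. If the columns are $\sqrt{c_n}\,v(\bg_j)$ for a smooth map $v$, the chain rule therefore bounds the Hessian in $(\bg_j)$ by
\begin{equation}\label{hess}
Kc_nL\sup\big(\|dv\|^2+\|v\|\|d^2v\|\big).
\end{equation}

If $p<\ell$, the first bound is void, and the second follows from $|S_n(f)-pf(0)|\le p\int|f'|$. Let $p\ge\ell$, and put $s_0^2=e^{-5}p\delta_n$ and $\varrho=p\delta_n/t_\ell\ge\max(\ell,\delta_nr)$. Fix a smooth $\vartheta\ge1/2$ that is constant near $0$ and equals the identity on $[1,\infty)$. The map $\pi(x)=x/(s_0\vartheta(\|x\|/s_0))$ equals $x/\|x\|$ for $\|x\|\ge s_0$, and
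\[
\|d^j\pi(x)\|\le K\max(\|x\|,s_0)^{-j},\qquad j=0,1,2.
\]
Let $\tilde S$ be the statistic formed with $v(\bg)=\pi(\T^{1/2}\bg)$. By Lemma \ref{small}, each column is altered with probability at most $e^{-2\varrho}\le e^{-\varrho}/n$. Each altered column changes the statistic by at most $Kc_nL$. Therefore
\begin{equation}\label{trunc}
P(\text{some column is altered})\le e^{-\varrho},\qquad\|S_n(f)-\tilde S\|_{L^2}\le Kc_nLe^{-\varrho/2}\le\frac{Kc_nL}{\delta_nr}.
\end{equation}
By \eqref{hess}, the Hessian of $\tilde S$ is at most $Kc_nLt_1/s_0^2\le Kc_nL/(\delta_nr)$. Lemma \ref{poincare} gives the first bound.

For the second bound, set the first $\ell$ coordinates of each $\by_j$ to zero. By interlacing, this changes $S_n(f)$ by at most $\ell\int|f'|$. The new statistic depends on $g_{ij}$, $i\le\ell$, only through $|g_{ij}|$. We may thus replace these entries by $e^{\psi(g_{ij})}$, where $Q=e^\psi$ is the increasing map carrying $N(0,1)$ to the law of its absolute value.

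Mills' ratio gives $\psi'(s)\sim|s|$ as $s\to-\infty$, and $Q(s)\sim s$, $Q'(s)\to1$ as $s\to\infty$. Since $\psi''=\psi'(QQ'-s-\psi')$, we get $\psi'^2+|\psi''|\le K(1+s^2)$. Compose $\psi$ with a smooth truncation that is the identity on $[-2\sqrt\ell,2\sqrt\ell]$, is bounded by $3\sqrt\ell$, and has two bounded derivatives. Replace $x/\|x\|$ by $\pi(x)$ as before. Each column is altered with probability at most $K/n$, which costs $Kc_nL$ in $L^2$.

The resulting map $\bg\mapsto x$ satisfies $\|dx\|\le K\sqrt\ell\|x\|+\sqrt{t_\ell}$ and $\|d^2x\|\le K\ell\|x\|$. As $t_\ell\le Ks_0^2$, the quantity \eqref{hess} is at most $Kc_nL\ell$. Lemma \ref{poincare} completes the proof. \qed

\subsection{Proof of Theorem \ref{clt}}

Choose $k\ge3$ so large that \eqref{hs} absorbs all powers of $\omega$ in our estimates. Then $L(f)\le K$. Write $S=S_n(f)$, $\sigma=\sigma_n(f)$, $Y_f=\langle f,Y\rangle$, $D_f=\langle f,D\rangle$, and $s^2=\E Y_f^2=n\Var\,h_f(\xi)$. Integrating \eqref{exp} gives
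\[
\|S-\mathcal E_n(f)-Y_f-D_f\|_{L^2}\le K/r,
\]
which proves the first part of \eqref{mv}. Taking covariances with $S$ and with $Y_f$, we get
\[
|\sigma^2-\E SY_f-\E SD_f|\le K\sigma/r,\qquad|\E SY_f-s^2-\E Y_fD_f|\le Ks/r.
\]
By \eqref{YD}, $|\E Y_fD_f|\le K$. Thus $s^2\le\sigma s+K(1+s)$, and so
\begin{equation}\label{ssig}
s\le K(1+\sigma).
\end{equation}
By \eqref{YD}, \eqref{GD} and the symmetry of $f\otimes f$, the sum $\E SD_f+\E Y_fD_f$ is within $K/r$ of $\langle f\otimes f,\mathcal K\rangle$. This proves the second part of \eqref{mv}. It follows that $|\sigma-\sqrt V|\le K(1+V^{-1/2})/r$, and Theorem \ref{normal} gives the first bound in \eqref{rates}.

For the second bound we use \cite[Theorem 2.2]{Ch}. It states that a $C^2$ function $F$ of a standard Gaussian vector, with finite fourth moment, satisfies
\[
d_{TV}\big(F,N(\E F,\Var F)\big)\le2\sqrt5\,(\E\|\nabla F\|^4)^{1/4}(\E\|\nabla^2F\|^4)^{1/4}/\Var F.
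\]
Take $F=\tilde S$, whose Hessian is at most $K/r$. By \eqref{grad}, \eqref{cauchy} and $\|\tau\|_F^2=\gamma_2/p$, the gradient of $S$ in $(\bg_j)$ satisfies $\E\|\nabla S\|^4\le K\gamma_2^2$. We always have $\|\nabla\tilde S\|^2\le Kn/r$. So the event in \eqref{trunc} contributes at most $Kn^2r^{-2}e^{-\delta_0r}\le Kp^2r^{-4}\le K\gamma_2^2$ to $\E\|\nabla\tilde S\|^4$. Hence $\E\|\nabla\tilde S\|^4\le K\gamma_2^2$, and $\Var\,\tilde S\le K\gamma_2$ by the Poincar\'e inequality.

By \eqref{mv} and \eqref{trunc},
\[
|\E\tilde S-\mathcal E_n(f)|\le K/r,\qquad|\Var\,\tilde S-V|\le K\sqrt{\gamma_2}/r,\qquad V\le K\gamma_2.
\]
We may assume that $|\Var\,\tilde S-V|\le V/2$, since otherwise the claim is trivial. Then the distance from $\tilde S$ to $N(\E\tilde S,\Var\,\tilde S)$ is at most $K\sqrt{\gamma_2}/(rV)$, and so is the distance from this law to $N(\mathcal E_n(f),V)$. Finally, $P(S\ne\tilde S)\le e^{-\varrho}\le K/(r\sqrt n)\le K\sqrt{\gamma_2}/(rV)$. \qed

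\subsection{Proof of Theorem \ref{range}}

(i) Since $r\ge(p/\Gamma)^{1/2}$, Assumption (c) holds for large $n$. Put $v=\tr\tau^2=O(1/n)$, so that $nv=\gamma_2/c_n$. We have $\Var\,\xi=2v$, $\E(\xi-1)^3=8\tr\tau^3\le8v/r$, and $\|\xi-1\|_{L^q}\le K_q\sqrt v$. Expanding in powers of $\xi-1$ gives
\begin{align*}
\E(\xi+b)^{-1}&=(1+b)^{-1}+2va_0^3+O(v/r),\\
\Cov\big((\xi+b(z_1))^{-1},(\xi+b(z_2))^{-1}\big)&=2va_0(z_1)^2a_0(z_2)^2+O(v/r).
\end{align*}
As $a_0'=-a_0^2b_0'$, the second relation shows that $|V_n(f)-\langle f\otimes f,\mathcal K_\Sigma\rangle|\le K/r$.

Suppose that a regular pair satisfies \eqref{approx} with $\xi\equiv1$ and with errors $O(1/n)$. Lemma \ref{stab}, Taylor's formula and \eqref{solve} give
\begin{equation}\label{pert}
n(\alpha\beta-a_0b_0)=\lambda_1ne_1-\lambda_2ne_2+O(1/n).
\end{equation}
Let $m_0$ and $m_\Sigma$ be the Stieltjes transforms of the MP laws built from $\T$ and $\Sigma$. Applying \eqref{pert} to $(a,b)$ and using \eqref{alg}, we get
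\[
zp(m-m_0)=z(\gamma_2/c_n)(a_0^2)'+O(1/r).
\]

The matrix $\Sigma$ is diagonal. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{sig}
\Sigma_{ii}/t_i=\E(g_i^2/\xi)=\E\xi^{-1}-2\tau_i\E(g_i^2\xi^{-2}),\qquad\Sigma_{ii}/t_i\ge(\E|g_i|)^2=2/\pi.
\end{equation}
Here $\E\xi^{-1}=1+2v+O(v/r)$, and one more integration by parts gives $\E(g_i^2\xi^{-2})=1+O(1/r)$. Thus $\Sigma_{ii}=t_i(1+\epsilon_i)$ with $\epsilon_i=2v-2\tau_i+O((v+\tau_i)/r)$. In particular, $\sum|\epsilon_i|=O(1)$ and $\max|\epsilon_i|=O(1/r)$.

The solution of the MP system for $\Sigma$ is regular, by the proof of Lemma \ref{stab}. It satisfies \eqref{approx} with $\xi\equiv1$, $e_2=0$ and $e_1=O(1/n)$. More precisely,
\[
ne_1=\tr\big[(2vI-2\tau)\M_0(I-a_0\M_0)\big]+O(1/r).
\]
By \eqref{alg}, $\lambda_1\M_0(I-a_0\M_0)=-z(a_0\M_0)'$. Also $a_0\tr\M_0=n(1-a_0)$. Hence \eqref{pert} gives
\[
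zp(m_\Sigma-m_0)=z\big[2(\gamma_2/c_n)a_0'+2\kappa'\big]+O(1/r).
\]
Subtracting, we obtain $pm+\mu=pm_\Sigma+\mu_\Sigma+O(1/(r|z|))$. So \eqref{mv} holds for the new mean and variance, and \eqref{rates} follows as before.

\medskip
(ii) Assumption (c) holds with $\delta_0=\epsilon^2$ for large $n$. Take $z=-1+{\rm i}/10$, so that $\mathcal S$ has aperture less than $1/10$. The entries $M_i$ of $\M_a$ lie in $\mathcal S$, and at least $\epsilon p/2$ of the $t_i$ lie in $[\epsilon,2/\epsilon]$. By \eqref{lam},
\[
|b'|=\frac{|n^{-1}\sum_iM_i^2/t_i|}{|1-U\tilde U|}\ge\frac1K.
\]
Let $\tilde\xi$ be an independent copy of $\xi$. By the Cauchy--Schwarz inequality and the equivalence of moments of Gaussian quadratic forms,
\[
\E|Y(z)|^2=\frac{n|b'|^2}2\,\E\frac{|\xi-\tilde\xi|^2}{|\xi+b|^2|\tilde\xi+b|^2}\ge\frac nK(\E|\xi-\tilde\xi|)^2\ge\frac{\gamma_2}K.
\]
The argument for \eqref{ssig}, applied to \eqref{exp} and \eqref{YD} with $z_1=z$ and $z_2=\bar z$, shows that the variance of $\tr\G(z)$ is unbounded. So $\sigma_n(f)\to\infty$ along a subsequence, for $f$ the real or the imaginary part of $(x-z)^{-1}$. By Theorem \ref{normal}, the standardized statistic is asymptotically normal along this subsequence. This excludes tightness under any centering. \qed

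\subsection{Proof of Theorem \ref{sharp}}

(i) Let $\bu_j=\by_j/\sqrt p$ and $h_{ij}=(\bu_i^\top\bu_j)^2-1/p$. Outside an event of exponentially small probability, $S_n(f)=\tilde S=\tr\B_n^2$, and all three are bounded by a power of $n$. Moreover,
\[
\tr\B_n^2-\E\tr\B_n^2=2\sum_{i<j}h_{ij}.
\]
We have $\E[h_{12}|\bu_1]=0$, $\E h_{12}^2\sim2/p^2$ and $\E h_{12}^3\sim8/p^3$. So the variance tends to $4$, and the third central moment is
\[
4n(n-1)\E h_{12}^3+8n(n-1)(n-2)\E h_{12}h_{23}h_{31}\ge(32+o(1))/n.
\]
The last expectation is nonnegative because the kernel $h$ is positive semidefinite.

Apply the proof of Lemma \ref{poincare} to $\tilde S$, with $\varepsilon=K/n$. By \eqref{gam} and Burkholder's inequality, $\int_0^1(\Var\,\Gamma_t)^{1/2}dt\le K/n$ and $\E\mathcal M_t^4\le K$. It\^o's formula gives $\E\mathcal M_1^3=3\int_0^1\E\mathcal M_t\Gamma_t\,dt$. Take $\phi(x)=\sin\theta x$ in \eqref{ito}, with $0<\theta\le1$, so that $u=e^{-\theta^2\rho_t^2/2}\sin\theta x$. Using $|\sin x-x|\le x^2$, we find
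\[
\big|\E\sin\theta\mathcal M_1+\tfrac16\theta^3\E\mathcal M_1^3\big|\le K\theta^4/n.
\]
For a small fixed $\theta$ this gives $|\E\sin\theta(S_n(f)-\E S_n(f))|\ge c/n$. The same expectation vanishes under every centered normal law. Both lower bounds follow, since $d_W$ also dominates the difference of the means.

\medskip
(ii) Write $\bx_j/\|\bx_j\|=(\alpha_j,\sqrt{s_j}\,v_j)$. The $v_j$ are uniform unit vectors in $\mathbb R^{p-1}$, independent of $(\alpha_j,s_j)$, and
\[
s_j=(1+\zeta_j^2)^{-1},\qquad\zeta_j=ng_{1j}\Big(\frac1{p-1}\sum_{i\ge2}g_{ij}^2\Big)^{-1/2}.
\]
The density of $\zeta_j$, multiplied by $n$, is bounded and tends to $(2\pi)^{-1/2}$ locally uniformly. Hence the point process $(\zeta_j)$ converges to $\Pi$, and $\E\sum s_j\le K$.

Put $\alpha=(\alpha_j)$ and $\mathbf S=\diag(s_j)$. The matrix $\B_n$ has the same spectrum as the Gram matrix $\alpha\alpha^\top+\mathbf S+\mathbf E$, where
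\[
\E\big[\|\mathbf E\|_F^2\,\big|\,\mathbf S\big]\le\Big(\sum s_j\Big)^2\Big/(p-1)=o_P(1).
\]
We also have $\|\alpha\|^2=n-\sum s_j$, and $\|\mathbf S\alpha\|/\|\alpha\|=o_P(1)$. So $\mathbf S$ is within $o_P(1)$ in norm of its compression to $\alpha^\perp$. By Weyl's inequality, one eigenvalue of $\B_n$ tends to infinity, and the others are uniformly within $o_P(1)$ of the $n-1$ largest $s_j$.

Only $O_P(1)$ of the $s_j$ exceed a given positive level. Therefore $S_n(f)=\sum_jf(s_j)+o_P(1)$, which gives the stated limit. This limit is nonconstant and has an atom at zero. The last claim follows from the convergence of types theorem. \qed

\section{Appendix}

\begin{lemma}\label{small}
Let $g_i$ be independent standard normal variables, and let $0\le\theta_i\le1/\varrho$ with $\sum\theta_i=1$. Then
\[
P\Big(\sum\theta_ig_i^2\le s\Big)\le(es)^{\varrho/2},\qquad s>0.
\]
In particular, $P(\xi\le\delta_ns)\le(es)^{\varrho/2}$ with $\varrho=p\delta_n/t_\ell\ge\ell$. If Assumptions (a) and (b) hold and $\delta_n\to0$, then the empirical spectral distribution of $\B_n$ tends in probability to the point mass at zero.
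\end{lemma}

\begin{proof}
By Markov's inequality and the concavity of the logarithm, the probability is at most
\[
e^{\lambda s}\prod_i(1+2\lambda\theta_i)^{-1/2}\le e^{\lambda s}(1+2\lambda/\varrho)^{-\varrho/2}.
\]
Take $\lambda=\varrho/(2s)$. The second claim is the case $\theta_i=\min(t_i,t_\ell)/(p\delta_n)$.

For the last claim, let $\xi_*=\sum_{i>\ell}\tau_ig_i^2\le\xi$. Then $\E\xi_*\le\delta_n$, and the first claim with $\varrho=1$ gives $P(\xi\le s)\le(es)^{1/2}$. Hence $\E(\xi_*/\xi)\to0$. Deleting the first $\ell=o(p)$ rows and columns of $\B_n$ thus leaves a nonnegative definite matrix with expected trace $o(p)$.
\end{proof}

\begin{lemma}\label{norms}
Suppose that Assumptions (a)--(c) hold. For each $q\ge1$, the variable $\Lambda$ in \eqref{Lam} satisfies $\E\Lambda^q\le K_q$ for all large $n$.
\end{lemma}

\begin{proof}
The moments of $\|\W\|$ are bounded, and $\|\W\|\le K_1:=2+\sqrt{c_0}$ with probability at least $1-e^{-n/2}$. Lemma \ref{small} gives $P(\min_j\xi_j\le\delta_0s)\le(e^3s)^{\ell/2}$ for $s\le e^{-3}$, which bounds the moments of $\max_j\xi_j^{-1}$. The last term of $\Lambda$ never exceeds $t_1\le p$. It therefore suffices to bound it by a constant outside an event of exponentially small probability.

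Let $\mathcal I=\{i:t_i>4c_0\}$, so that $|\mathcal I|\le n/4$. For a set $J$ of at least $n/2$ columns and a fixed unit vector $v$, Lemma \ref{small} gives $P(\|\W_J^\top v\|\le2u)\le(Ku)^{n/2}$ for small $u$. Take a union bound over all such $J$ and over a $(u/K_1)$-net of the unit sphere of $\mathbb R^{\mathcal I}$. The total probability is at most $2^n(Ku)^{n/4}$, which is below $e^{-n}$ for a small constant $u$. Outside this event, and if $\|\W\|\le K_1$, we have $\|\W_J^\top v\|\ge u\|v\|$ for all these $J$ and all $v\in\mathbb R^{\mathcal I}$.

Since $P(\xi>4)\le1/4$, the set $J=\{j:\xi_j\le4\}$ has at least $n/2$ elements with probability at least $1-e^{-n/8}$. On the intersection of these events, every unit $v\in\mathbb R^p$ and every $s\in[0,1]$ satisfy
\[
v^\top(\T^{-1}+\W\Xi_s^{-1}\W^\top)v\ge\frac{\|v_{\mathcal I^c}\|^2}{4c_0}+\frac14\big(u\|v_{\mathcal I}\|-K_1\|v_{\mathcal I^c}\|\big)_+^2\ge\frac1K.\qedhere
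\]
\end{proof}

\end{document}
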